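\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\sump}{\sideset{}{'}\sum}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[The minimum distance energy]{Minimizers of the minimum distance energy among closed polygons in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 52A40; Secondary 49Q10, 57K10}
\keywords{Minimum distance energy, M\"obius energy, regular polygon, isoperimetric inequality, Ptolemy's inequality}

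\begin{abstract}
Simon's minimum distance energy is a polygonal counterpart of the M\"obius energy of knots, and the regular $n$-gon is conjectured to be its absolute minimizer. We prove this conjecture, including uniqueness, for all sufficiently large $n$. The result holds in every dimension and requires no assumption on the edge lengths or the shape of the competing polygons.
\end{abstract}

\maketitle

\section{Introduction}

Self-repulsive energies of closed curves were introduced in order to single out optimal shapes of knots. The best known example is O'Hara's M\"obius energy \cite{O91}, whose absolute minimizers are the round circles by a theorem of Freedman, He and Wang \cite{FHW94}. Another proof, which covers many related energies, combines Jensen's inequality with L\"uk\H{o}'s inequality for mean chords \cite{ACFGH03,L66}. For computations the curve is replaced by a polygon, and several discrete energies are in use; see \cite{BIN22,KK93,S14,S94} and the survey \cite{S18}. Among them, the \emph{minimum distance energy} of Simon \cite{S94} has the advantage of becoming infinite when two edges cross. For a closed polygon $P$ with edges $[v_i,v_{i+1}]$ of length $\ell_i$ it is
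\begin{equation}\label{U}
 U(P)=\sum_{\{i,j\}}\frac{\ell_i\ell_j}{\dist([v_i,v_{i+1}],[v_j,v_{j+1}])^2},
\end{equation}
where the sum runs over the unordered pairs of nonadjacent edges. Let $R_n$ be the regular planar $n$-gon. Up to a factor $2$, the difference $U(P)-U(R_n)$ approximates the M\"obius energy, normalized to vanish on circles, when $P$ is suitably inscribed in a smooth knot \cite{RS06,RW10}.

This paper concerns the discrete analogue of the theorem of Freedman, He and Wang, namely the conjecture that $R_n$ minimizes $U$ among all $n$-gons. The problem goes back to \cite{S94}; see \cite{S14,S18} for a discussion and \cite{Sp08,T06} for partial results, among them a reduction to convex polygons. Within the class of equilateral polygons, questions of this kind can be answered by the mean chord argument, as was done for a different discrete energy in \cite{S14}. Unequal edges cause two difficulties. The M\"obius energy does not depend on the parametrization, so that a slowly varying redistribution of the vertices changes $U$ only by $O(1/n)$, while $U$ itself is of order $n$. Moreover, a polygon with many vertices may have a few long edges, and then it is not described by a continuum limit at all.

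Our main result, Theorem~\ref{thm:main}, proves the conjecture for all $n\ge n_0$. We do not compute $n_0$, and the finitely many smaller values of $n$ are not decided here. The essential step is Theorem~\ref{thm:global}, a lower bound with remainder which holds for all polygons and is sharp up to $O(n^{-2})$. In its proof the mean chord inequality is replaced by Ptolemy's inequality, which is applied to every pair of edges with a suitable multiplier. This is a discrete form of the inversion argument in \cite{FHW94}; the cross ratios which appear were used for a M\"obius invariant discretization in \cite{BIN22}. The part of $U$ which is not M\"obius invariant is compared with a telescoping sum of squared logarithms of chord ratios. The global bound confines all competitors to a small neighbourhood of $R_n$, where we factor out a M\"obius transformation and estimate a quadratic form.

Section~\ref{sec:def} fixes the notation and introduces a minorant $W$ of $U$. The results are stated in Section~\ref{sec:main}. In Section~\ref{sec:prep} we construct the multipliers and estimate the contribution of a single pair of edges. The theorems are proved in Section~\ref{sec:proofs}. An appendix collects explicit formulas for the limiting case $n=\infty$ and the one numerical inequality that we need.

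\section{Definition of the energies $U$ and $W$}\label{sec:def}

An $n$-gon $P$ is a sequence of pairwise distinct points $v_i\in\R^d$, $i\in\Z/n\Z$, where $d\ge2$. We put $d_{i,j}=|v_i-v_j|$, $e_i=v_{i+1}-v_i$ and $\ell_i=|e_i|$, and define $U(P)\in(0,\infty]$ by \eqref{U}. Throughout, $n$ is sufficiently large. The letters $c,C$ denote positive constants which are independent of $n$, $d$, $P$ and all indices, and the same holds for the constants in $O(\cdot)$. We write $t_\pm=\max\{\pm t,0\}$ and
\[
 h=\frac\pi n,\qquad s_k=\frac{\sin kh}{\sin h},\qquad m=\Big\lfloor\frac{n-1}2\Big\rfloor .
\]

A \emph{cell} is a pair $(i,k)$ with $i\in\Z/n\Z$ and $2\le k\le n/2$. It represents the edges with indices $i$ and $j=i+k$. The symbol $\sum'$ denotes summation over all cells, where the \emph{middle} cells, those with $k=n/2$, have weight $\frac12$. Thus every pair of nonadjacent edges is counted once. To a cell we attach the four distances
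\[
 r_-=d_{i+1,j},\qquad r_+=d_{i,j+1},\qquad p=d_{i,j},\qquad q=d_{i+1,j+1}
\]
and the scale invariant quantities
\begin{gather*}
 E=\frac{\ell_i\ell_j}{\min\{r_-,r_+,p,q\}^2},\qquad X=\frac{\ell_i\ell_j}{r_-r_+},\qquad \Lambda=\log(1+X),\\
 \xi=\log\frac{pq}{r_-r_+},\qquad z=\log\frac{r_+}{r_-},\qquad w=\log\frac pq .
\end{gather*}
They satisfy
\begin{equation}\label{basic}
 E=Xe^{\max\{|z|,|w|-\xi\}},\qquad \xi\le\Lambda,\qquad e^\xi\cosh w-\cosh z\le X .
\end{equation}
The first relation is immediate, the second is Ptolemy's inequality, and the third follows from $p^2+q^2-r_-^2-r_+^2=-2\langle e_i,e_j\rangle\le2\ell_i\ell_j$.

\begin{defn}
The \emph{vertex energy} and the \emph{Ptolemy defect} of $P$ are
\[
 W(P)=\sump E\qquad\text{and}\qquad \cS(P)=\sump\frac{\Lambda-\xi}{k}\ge0 .
\]
\end{defn}

Clearly $U\ge W$. For $2\le k\le n-1$ we also set
\[
 x^+_{i,k}=\log\frac{d_{i,i+k}}{d_{i+1,i+k}},\qquad x^-_{i,k}=-x^+_{i,n+1-k}.
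\]
For a cell $(i,k)$ we abbreviate $x=x^+_{i,k}$, $x'=x^+_{i,k+1}$, $y=x^-_{j,k}$ and $y'=x^-_{j,k+1}$. Then
\begin{equation}\label{xy}
 x-x'=y-y'=\xi,\qquad x+y'=x'+y=z,\qquad x-y=w .
\end{equation}
The values of these quantities for $R_n$ carry the single index $k$. Since $s_{k-1}s_{k+1}=s_k^2-1$, they are
\begin{gather*}
 E_k=\frac1{s_{k-1}^2},\qquad X_k=\frac1{s_k^2-1},\qquad \xi_k=\Lambda_k=\log(1+X_k),\\
 z_k=\log\frac{s_{k+1}}{s_{k-1}},\qquad x_k=\log\frac{s_k}{s_{k-1}} .
\end{gather*}
The deviation from the regular value is denoted by $\delta$; for instance $\delta\xi=\xi-\xi_k$ and $\delta\log X=\log(X/X_k)$. In $R_n$ both edges of a cell form the angle $\pi-kh\ge\pi/2$ with the chord $[v_{i+1},v_j]$, and hence $U(R_n)=W(R_n)$.

We shall use the following stretching theorem of Sallee \cite{Sa73}, which is also a special case of Reshetnyak's majorization theorem \cite{R68}.

\begin{lem}\label{lem:stretch}
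For every closed polygon in $\R^d$ there is a convex planar polygon with the same edge lengths in which the distance between any two vertices is at least as large as before. Straight angles and degeneration to a segment are allowed.
\end{lem}

\section{Main results}\label{sec:main}

We state our results here and prove them in Section~\ref{sec:proofs}. The first theorem shows that no polygon undercuts the regular one by more than $O(n^{-2})$. Its remainder term measures how far the vertices are from lying in cyclic order on a circle.

\begin{thm}\label{thm:global}
For all sufficiently large $n$ and every $n$-gon $P$ in $\R^d$,
\[
 W(P)\ge W(R_n)+c\,\cS(P)-Cn^{-2}.
\]
\end{thm}

The second theorem removes the error term and identifies the minimizers.

\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ such that for $n\ge n_0$, $d\ge2$ and every $n$-gon $P$ in $\R^d$,
\[
 U(P)\ge W(P)\ge U(R_n).
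\]
Each of the identities $W(P)=U(R_n)$ and $U(P)=U(R_n)$ holds if and only if $P$ is similar to $R_n$.
\end{thm}

In particular, for $n\ge n_0$ the normalized energy of Rawdon and Simon \cite{RS06} is nonnegative and vanishes only on regular polygons. We also obtain the minimal energy in closed form.

\begin{cor}\label{cor:value}
For $n\ge n_0$ the minimum of $U$ over all $n$-gons in $\R^d$ equals
\[
 n\sin^2\frac\pi n\,\Big(\frac{n^2-1}{6}-\iota_n\Big)=\frac{\pi^2}{6}\,n-\Big(\frac{\pi^4}{18}+\frac{7\pi^2}{6}\Big)\frac1n+O(n^{-3}),
\]
where $\iota_n=\sec^2\frac{\pi}{2n}$ for odd $n$ and $\iota_n=\frac12(1+\sec^2\frac\pi n)$ for even $n$.
\end{cor}

\section{The multipliers and the decomposition of $W$}\label{sec:prep}

We first determine the multipliers of Ptolemy's inequalities at the regular polygon. They are then used to split $W(P)-W(R_n)$, for arbitrary $P$, into terms which can be estimated separately. The last subsection provides two facts about planar polygons.

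\subsection{The multipliers for the regular polygon}

Let $\bar k=\min\{k,n-k\}$ and
\[
 (\cL u)_k=2(1+X_{\bar k})u_k-u_{k-1}-u_{k+1},\qquad 2\le k\le n-2 .
\]
This symmetric operator obeys the maximum principle: if $\cL u\ge0$ and $u_1,u_{n-1}\ge0$, then $u\ge0$. Let $\varepsilon_k$ be $1$, $\frac12$ or $0$ according as $\bar k+1$ is less than, equal to, or greater than $n/2$. Let $A_k=A_{n-k}$ be the solution of
\[
 (\cL A)_k=2\varepsilon_ks_k^{-2},\qquad A_1=A_{n-1}=0,
\]
and put, for $2\le k\le n/2$,
\[
 B_k=(1+X_k)A_k,\qquad \gamma_k=X_kA_k=B_ks_k^{-2},\qquad \alpha_k=E_k-\gamma_k .
\]
A superscript $\infty$ refers to the case $n=\infty$, $s_k=k$, which is solved explicitly in Lemma~\ref{lem:line}.

\begin{lem}\label{lem:mult}
For $2\le k\le n/2$ we have
\[
 |A_k-A_k^\infty|\le Ckn^{-2},\qquad c\le k^2\gamma_k\le C,\qquad B_k\le1-c/k,\qquad \alpha_k\ge ck^{-3}.
\]
\end{lem}

\begin{proof}
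The sequence $T=1-A$ has boundary values $1$ and satisfies
\begin{equation}\label{LT}
 (\cL T)_k=2X_{\bar k}s_k^{-2}+2(1-\varepsilon_k)s_k^{-2}\ge0 .
\end{equation}
Let $T^\infty_k=1-A^\infty_{\bar k}$. Both $X_{\bar k}-X^\infty_{\bar k}$ and $s_k^{-2}-\bar k^{-2}$ are $O(n^{-2})$. By Lemma~\ref{lem:line}, $\cL(T-T^\infty)$ is therefore $O(n^{-2}\bar k^{-1})$ for $|k-n/2|>1$ and $O(n^{-2})$ for the remaining $k$. For the concave sequence $u_k=\bar k+\min\{\bar k,m\}$ we have $(\cL u)_k\ge c/\bar k$ in the first case and $(\cL u)_k\ge1$ in the second. The maximum principle gives $|T-T^\infty|\le Cn^{-2}u$. This is the first assertion, and the second follows from it and Lemma~\ref{lem:line}.

For $u_k=\bar k^4-1$ we have $(\cL u)_k\le2X_{\bar k}\bar k^4-12\bar k^2\le0$ unless $|k-n/2|\le\frac12$. At these exceptional indices $\cL u\le Cn^3$, while $\cL T\ge cn^{-2}$ by \eqref{LT}. Hence $T\ge cn^{-5}u$. Together with the first assertion and $B_k^\infty\le k/(k+1)$ this gives
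\[
 1-B_k\ge\max\Big\{\frac1{k+1}-\frac{Ck}{n^2},\ \frac{c(k^4-1)}{n^5}-X_k\Big\}\ge\frac ck .
\]
Finally, $\alpha_k\ge(1-B_k)s_k^{-2}$.
\end{proof}

By this lemma $\gamma_k/\xi_k=\kappa_k^\infty+O(kn^{-2})$, where $\kappa_k^\infty=\gamma_k^\infty/\xi_k^\infty$. Moreover $\gamma_k/\xi_k\le B_k\le1$, because $s_k^2\xi_k\ge1$. We can thus fix an absolute constant $M>0$ such that
\[
 \kappa_k=\min\{\kappa^\infty_k+Mkn^{-2},1\}\ge\gamma_k/\xi_k,\qquad 2\le k\le n/2 .
\]
With $\kappa_1=0$ we define
\[
 \omega_k=\kappa_k-\kappa_{k-1},\qquad \nu_k=\kappa_k\xi_k-\gamma_k,\qquad \mu_k=E_k-\kappa_k\xi_k,\qquad \beta_k=B_k-\kappa_kz_k ,
\]
except that $\mu_k=0$ and $\beta_k=B_k-\kappa_k\xi_k$ if $k=n/2$. Note that $\alpha_k=\mu_k+\nu_k$ for $k<n/2$. From Lemma~\ref{lem:line}, $\xi_k\le X_k\le E_k$ and $z_k\le z_k^\infty$ we obtain
\begin{equation}\label{signs}
 \kappa_2>0.46,\qquad\omega_k\ge0,\qquad \mu_k\ge0,\qquad \beta_k\ge c,\qquad 0\le\nu_k\le Cn^{-2}k^{-1}.
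\end{equation}
We shall also use the abbreviations
\[
 H(t)=t-1-\log t\ge0,\qquad a_k=\log(X_k/\xi_k),\qquad b_k=a_k+s_k^2\xi_k-1 .
\]
Both $a_k$ and $b_k$ are positive and $O(k^{-2})$.

\subsection{Properties of $W$ in the general case}

Let $P$ be an arbitrary $n$-gon and put $\Phi_k=\sum_i\log(d_{i,i+k}/(s_k\ell_i))$, so that $\Phi_k=\Phi_{n-k}$ and $\Phi_1=0$.

\begin{lem}\label{lem:linear}
We have $\Phi_2\ge-C\cS(P)$ and
\begin{equation}\label{linear}
 \sump\big(\alpha_k\,\delta\log X+\mathbf 1_{k<n/2}\,E_k\,\delta z+B_k\,\delta\xi\big)=0 .
\end{equation}
\end{lem}

\begin{proof}
For fixed $k$, summation over $i$ gives
\[
 \sum_i\big((1+X_k)\delta\xi-X_k\,\delta\log X\big)=(\cL\Phi)_k,\qquad \sum_i\big(\delta\log X+\mathbf 1_{k<n/2}\,\delta z\big)=-2\Phi_{k-1}.
\]
Hence the left-hand side of \eqref{linear} equals $\sum_{k=2}^{n-2}\big(\frac12A_k(\cL\Phi)_k-\varepsilon_ks_k^{-2}\Phi_k\big)$, which vanishes by the symmetry of $\cL$.

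Since $\Lambda$ is a convex function of $\log X$,
\begin{equation}\label{convex}
 s_k^2\,\delta\Lambda\ge\delta\log X .
\end{equation}
Therefore $(\cL\Phi)_k\ge-(1+X_k)\sum_i(\Lambda-\xi)$. Let $T^0$ solve $\cL T^0=0$ with boundary values $1$. By \eqref{LT} and Lemma~\ref{lem:mult}, $0\le T^0_k\le T_k\le C/\bar k$. Summation by parts yields $2\Phi_2=\sum_{k=2}^{n-2}T^0_k(\cL\Phi)_k\ge-C\cS(P)$.
\end{proof}

To each cell we associate the \emph{flux}
\[
 F=\int_{x'}^x|t|\,dt+\int_{y'}^y|t|\,dt\quad\text{if }\xi>0,\qquad F=0\quad\text{if }\xi\le0 .
\]
Its regular value is $F_k=\xi_kz_k$ for $k<n/2$, and $F_k=\xi_k^2/2$ for $k=n/2$. For a cell and a real number $f$ let
\[
 D[f]=E-E_k-\alpha_k\,\delta\log X-\mu_k\,\delta z-\beta_k\,\delta\xi-\kappa_k(f-F_k).
\]

\begin{lem}\label{lem:decomp}
There are numbers $V_{i,l}$, $2\le l\le n/2$, such that
\begin{gather}
 W(P)-W(R_n)=\sump D[F]+\sum_{i,l}\omega_lV_{i,l},\label{decomp}\\
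 V_{i,l}\ge\frac12\sum_\pm\big(x_l-(x^\pm_{i,l})_+\big)_+^2 .\label{V}
\end{gather}
If $x^+_{i,l}\ge0$ and $x^-_{i,l}\ge0$, then also $V_{i,l}\ge\frac12\sum_\pm(\delta x^\pm_{i,l})^2$.
\end{lem}

\begin{proof}
For $2\le k\le n-2$ let $f_{i,k}$ be the integral of $|t|$ over the possibly empty set $\{t:x^+_{i,k+1}<t<x^+_{i,k}\}$. Then $F=f_{i,k}+f_{j,n-k}$. Put
\[
 V_{i,l}=\sum_{k=l}^{n-l}f_{i,k}-x_l(x^+_{i,l}+x^-_{i,l})+x_l^2 .
\]
This vanishes for $R_n$. Since $\kappa_k=\sum_{l\le k}\omega_l$,
\[
 \sump\kappa_k(F-F_k)=\sum_{i,l}\omega_lV_{i,l}+\sum_{i,l}\omega_lx_l(\delta x^+_{i,l}+\delta x^-_{i,l}).
\]
We sum the last term by parts, using \eqref{xy} together with $x_{m+1}=0$ for odd $n$ and $x_{n/2}=\xi_{n/2}/2$ for even $n$. It becomes $\sum'\kappa_k(z_k\delta\xi+\xi_k\delta z)$, where the bracket is to be replaced by $\xi_k\delta\xi$ for middle cells. Now \eqref{decomp} follows from \eqref{linear}.

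Write $x^\pm=x^\pm_{i,l}$ and $S=x^++x^-$. If $S\le0$, then $V_{i,l}\ge x_l^2$, which suffices. If $S>0$, the sets defining $f_{i,l},\dots,f_{i,n-l}$ cover $(-x^-,x^+)$ up to finitely many points, so that $\sum_kf_{i,k}\ge\frac12(x^+|x^+|+x^-|x^-|)$. For $x^\pm\ge0$ this gives the last assertion, and hence \eqref{V}. If, say, $x^+<0$, then $\sum_kf_{i,k}\ge\frac12S^2$ and $V_{i,l}\ge\frac12x_l^2+\frac12(x_l-S)^2$. Since $S\le x^-$, we obtain \eqref{V} again.
\end{proof}

We call a cell \emph{ordinary} if $k<n/2$, $\xi>0$ and $x',y'\ge0$. For such a cell $F=\xi z$ and $z\ge0$, and the following estimate applies.

\begin{lem}\label{lem:ordinary}
For every cell with $k<n/2$,
\[
 D[\xi z]\ge(\beta_k+\kappa_kz)(\Lambda-\xi)+\kappa_k\Lambda H(t),\qquad\text{where }\log t=\delta z+\delta\log(X/\Lambda).
\]
\end{lem}

\begin{proof}
The function $\log((e^\lambda-1)/\lambda)=\log\int_0^1e^{\lambda s}\,ds$ is increasing and convex. Hence $\lambda\log((e^\lambda-1)/\lambda)$ is convex for $\lambda>0$, and its tangent at $\xi_k$ gives
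\[
 \Lambda\log(X/\Lambda)\ge a_k\xi_k+b_k\,\delta\Lambda .
\]
Put $\eta=Xe^z/E_k$, so that $t=\eta\xi_k/\Lambda$. From $z=z_k+a_k+\log t-\log(X/\Lambda)$ and $\Lambda\log t=\xi_k\eta-\Lambda-\Lambda H(t)$ we get
\[
 \Lambda z-\xi_kz_k\le\xi_k(\eta-1)+(z_k-s_k^2\xi_k)\,\delta\Lambda-\Lambda H(t).
\]
Since $E\ge E_k\eta$ and $\alpha_k\delta\log X+\mu_k\delta z=\mu_k\log\eta+\nu_k\delta\log X$, it follows that
\[
 D[\xi z]\ge(\beta_k+\kappa_kz)(\Lambda-\xi)+\kappa_k\Lambda H(t)+\mu_kH(\eta)+\nu_k(s_k^2\,\delta\Lambda-\delta\log X).
\]
The last two terms are nonnegative by \eqref{signs} and \eqref{convex}.
\end{proof}

For the other cells we need a bound on the flux which does not depend on signs.

\begin{lem}\label{lem:flux}
If $\xi>0$, then $F\le\xi\log(E/\xi)$.
\end{lem}

\begin{proof}
By \eqref{xy}, $F=\int_{-\xi/2}^{\xi/2}\max\{|z+2t|,|w|\}\,dt$. By Jensen's inequality it suffices to show $I(|w|)\le E$, where
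\[
 I(s)=\int_{-\xi/2}^{\xi/2}e^{\max\{|z+2t|,s\}}\,dt .
\]
Let $Z=\max\{|z|,|w|-\xi\}$, so that $E=e^ZX$. For $s\le|z|$ the exponent is at most $|z|+2|t|$, whence $I(s)\le e^Z(e^\xi-1)\le E$. If $|w|>|z|$, then $I'(s)\le se^s\le e^{Z+\xi}\sinh s$ for $|z|<s<|w|$, and therefore
\[
 I(|w|)\le e^Z\big(e^\xi-1+e^\xi(\cosh w-\cosh z)\big)\le e^Z(e^\xi\cosh w-\cosh z)\le E
\]
by \eqref{basic}.
\end{proof}

The next proposition shows that the loss in a cell which is not ordinary is covered by a fixed fraction of the terms \eqref{V}, up to $O(n^{-4})$. We use the nonincreasing functions
\[
 G_k(t)=\tfrac{19}{40}\,\omega_k\,(x_k-t_+)_+^2 .
\]

\begin{prop}\label{prop:cell}
Ordinary cells satisfy $D[F]\ge c(\Lambda-\xi)$. Every cell satisfies
\[
 D[F]\ge c\,\frac{\Lambda-\xi}{k}-\mathbf 1_{k<n/2}\big(G_k(x)+G_k(y)\big)-Cn^{-4}.
\]
\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:ordinary} and \eqref{signs}. For the second put $\eta=E/E_k$. Since $X\le E$ and $Xe^z\le E$,
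\begin{equation}\label{logs}
 \alpha_k\,\delta\log X+\mu_k\,\delta z\le\alpha_k\log\eta+\nu_kz_k .
\end{equation}

\emph{Step 1.} Let $\xi\le0$. By \eqref{logs}, \eqref{signs} and $B_k\xi_k\ge\gamma_k$,
\[
 D[0]\ge\alpha_kH(\eta)+\gamma_k\eta+\beta_k|\xi|-Cn^{-2}k^{-2}.
\]
Here $\alpha_kH(\eta)+\frac12\gamma_k\eta\ge ck^{-3}$ absorbs the last term. As $\gamma_k\eta\ge cE\ge c\Lambda$, we obtain $D[0]\ge c(\Lambda-\xi)$.

\emph{Step 2.} From now on let $\xi>0$. Put $\rho=\xi/\xi_k$, $t=\eta/\rho$ and $D^*=D[\xi\log(E/\xi)]$, so that $D[F]\ge D^*$ by Lemma~\ref{lem:flux}. Inserting \eqref{logs} and $\log(E/\xi)=z_k+a_k+\log t$ we find
\[
 D^*\ge\alpha_kH(\eta)+\gamma_k\rho H(t)-\gamma_k\big(a_k+b_k(\rho-1)\big)-\nu_k(z_k+a_k\rho+\rho\log t),
\]
with an additional term $-\xi_k^2/2=O(n^{-4})$ for middle cells. The minimum of $\alpha_kH(\eta)+\gamma_k\rho H(\eta/\rho)$ over $\eta$ is attained at $\eta=(\alpha_k+\gamma_k\rho)/E_k$. As a function of $\rho$ it vanishes to second order at $1$ and has second derivative $\alpha_k\gamma_k/(\rho(\alpha_k+\gamma_k\rho))$. Hence it is at least
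\begin{equation}\label{J}
 J_k(\rho)=\frac{\alpha_k\gamma_k}{E_k}\,H(\max\{\rho,1\}).
\end{equation}
Moreover, $H(t)\ge\frac12\log^2t$ for $t\ge1$ gives $\nu_k\log t\le\frac1{40}\gamma_kH(t)+Cn^{-4}$. Thus
\begin{equation}\label{Dstar}
 D^*\ge\tfrac{19}{20}J_k(\rho)+\tfrac1{40}\gamma_k\rho H(t)-\gamma_k\big(a_k+b_k(\rho-1)\big)-Cn^{-2}k^{-2}(1+\rho).
\end{equation}
On the other hand, $\Lambda\le E=\xi t(1+O(1/k))$ and $(t-1)_+\le C(kH(t)+1/k)$, so that
\begin{equation}\label{slack}
 \frac{\Lambda-\xi}{k}\le C\rho\big(k^{-2}H(t)+k^{-4}\big).
\end{equation}

Fix a sufficiently small absolute constant $c_0>0$. For $k\le c_0n$ the estimates \eqref{Dstar}, \eqref{slack} and Lemma~\ref{lem:num} give
\begin{equation}\label{near}
 D^*\ge c\,\frac{\Lambda-\xi}k-G_k(\xi/2).
\end{equation}
For $k>c_0n$ the negative terms in \eqref{Dstar} are $O(n^{-4}(1+\rho))$, while $J_k(\rho)\ge cn^{-3}\rho$ for $\rho\ge2$ by Lemma~\ref{lem:mult}. Together with \eqref{slack} this yields $D^*\ge c(\Lambda-\xi)/k-Cn^{-4}$, and the assertion is proved for these $k$.

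\emph{Step 3.} Let $k\le c_0n$. If $x\le\xi/2$ or $y\le\xi/2$, the assertion follows from \eqref{near}. Otherwise $z\ge0$, the numbers $(x')_-$ and $(y')_-$ lie in $[0,\xi/2]$, and
\[
 F=\xi z+(x')_-^2+(y')_-^2 .
\]
From $E\ge e^z(e^\xi-1)\ge\xi e^{z+\xi/2}$ we get $D[\xi z]\ge D^*+\frac12\kappa_k\xi^2$. Lemma~\ref{lem:ordinary} gives $D[\xi z]\ge c(\Lambda-\xi)$ as well. Combining these two bounds with \eqref{near},
\[
 D[\xi z]-c\,\frac{\Lambda-\xi}k\ge\big(\tfrac12\kappa_k\xi^2-G_k(\xi/2)\big)_+\ge2g(\xi/2),
\]
where $g(s)=(\kappa_ks^2-G_k(\xi-s))_+$. Since $\omega_k\le\kappa_k$, both functions $\sqrt{\kappa_k}\,s\pm\sqrt{G_k(\xi-s)}$ are nondecreasing on $[0,\xi/2]$, and hence so is $g$. Consequently $\kappa_k(x')_-^2-G_k(x)\le g(\xi/2)$, and likewise for $y$. This completes the proof.
\end{proof}

\subsection{Planar polygons}

We identify $\R^2$ with $\C$. For a sequence on $\Z/n\Z$ we write $\|\cdot\|$ for its $\ell^2$-norm and $\nabla u_i=u_{i+1}-u_i$.

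\begin{lem}\label{lem:turn}
Let $P$ be planar and let $\theta_i\in[-\pi,\pi]$ be the signed angle from $e_i$ to $e_{i+1}$. Assume that $\sum_i\theta_i=2\pi$ and $|\nabla\log\ell|\le1$. Then
\[
 \|\theta-2h\|^2\le C\big(\|\nabla\log\ell\|^2+\cS(P)\big).
\]
\end{lem}

\begin{proof}
The law of cosines gives
\[
 2\Phi_2=\sum_i\log\frac{\cosh(\nabla\log\ell_i)+\cos\theta_i}{1+\cos2h}.
\]
We use $\log(1+s)\le s$ and $\cos\theta-\cos2h\le-(\theta-2h)\sin2h-c(\theta-2h)^2$ for $|\theta|\le\pi$. The linear terms sum to zero, so $\Phi_2\le C\|\nabla\log\ell\|^2-c\|\theta-2h\|^2$. Now apply Lemma~\ref{lem:linear}.
\end{proof}

Let $v_i^\circ=e^{2\ii ih}$ be the vertices of $R_n$ and $e_i^\circ$ its edge vectors. If $e_i=(1+\zeta_i)e_i^\circ$, then for $1\le j-i\le m+2$
\[
 v_j-v_i=(1+\zeta_{[i,j]})(v^\circ_j-v^\circ_i),\qquad \zeta_{[i,j]}=\sum_{l=i}^{j-1}\frac{e_l^\circ}{v_j^\circ-v_i^\circ}\,\zeta_l .
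\]
The weights in this average have sum $1$ and modulus $1/s_{j-i}\le2/(j-i)$. For a cell we introduce the cross ratio $\chi=e_ie_j/((v_j-v_{i+1})(v_{j+1}-v_i))$, which satisfies $X=|\chi|$ and $e^\xi=|1+\chi|$, and
\[
 \psi_{i,k}=\Imag\big(\zeta_i+\zeta_j-\zeta_{[i+1,j]}-\zeta_{[i,j+1]}\big).
\]

\begin{lem}\label{lem:lin}
Let $\sigma=\|\zeta\|_\infty$ be sufficiently small. Then
\[
 \chi=X_k(1+O(\sigma)),\qquad \arg\chi=\psi_{i,k}+O(\sigma^2),\qquad\delta z=O(\sigma).
\]
For $2\le k\le m+1$ there are convolution operators $L_k^\pm$ such that
\begin{gather*}
 \delta x^\pm_{i,k}=\Real(L_k^\pm\zeta)_i+O\big(\sigma|(L^\pm_k\zeta)_i|\big),\\
 \|L_k^\pm\zeta\|_\infty\le C\sigma/k,\qquad\|L^\pm_k\zeta\|\le C\min\{\|\zeta\|/k,\|\nabla\zeta\|\}.
\end{gather*}
\end{lem}

\begin{proof}
The expansions follow by taking logarithms, with
\[
 (L_k^+\zeta)_i=\zeta_{[i,i+k]}-\zeta_{[i+1,i+k]}=\frac{e^\circ_i}{v^\circ_{i+k}-v^\circ_i}\big(\zeta_i-\zeta_{[i+1,i+k]}\big)
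\]
and $(L^-_k\zeta)_i=\zeta_{[i+1-k,i+1]}-\zeta_{[i+1-k,i]}$, which has an analogous form. The prefactor has modulus $1/s_k$, and the bracket is at most $2\sum_{l=i}^{i+k-2}|\nabla\zeta_l|$ in modulus. This gives the bounds.
\end{proof}

Let $K$ be the set of integers in $[n/4,n/3]$ and put
\[
 \Psi(\zeta)=n^{-2}\sum_{k\in K}\sum_i\psi_{i,k}^2 .
\]

\begin{lem}\label{lem:fourier}
Let $\epsilon>0$ and let $n$ be sufficiently large depending on $\epsilon$. If the Fourier coefficients of $\zeta$ at the frequencies $0$ and $\pm1$ vanish, then
\[
 \|\Real L^\pm_{m+1}\zeta\|^2\le\tfrac1{10}\|\nabla\Real\zeta\|^2+\epsilon\Psi(\zeta)+\epsilon\|\nabla\zeta\|^2 .
\]
\end{lem}

\begin{proof}
All terms are translation invariant real quadratic forms. So we may assume that $\zeta$ contains only the frequencies $\pm\lambda$, where $2\le\lambda\le n/2$. By Lemma~\ref{lem:lin} the left-hand side is at most $Cn^{-2}\|\zeta\|^2\le C\lambda^{-2}\|\nabla\zeta\|^2$. This settles all $\lambda\ge\lambda_0(\epsilon)$, and it remains to consider a fixed $\lambda$ as $n\to\infty$.

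There are real sequences $\varphi,\tau$ with frequencies $\pm\lambda$ such that $\zeta e^\circ=\nabla((\varphi+\ii\tau)v^\circ)$. Then
\[
 \zeta_{[i,j]}=\frac{\varphi_i+\varphi_j+\ii(\tau_i+\tau_j)}2+\frac{\tau_j-\tau_i-\ii(\varphi_j-\varphi_i)}2\cot((j-i)h).
\]
Both $\cot mh$ and $\cot((m+1)h)$ are $O(h)$, and their difference is $h(1+o(1))$. Therefore
\begin{align*}
 \|\Real L^\pm_{m+1}\zeta\|&\le h\big(\lambda\|\varphi\|+(1+o(1))\|\tau\|\big),\\
 \|\nabla\Real\zeta\|&\ge2h\big((\lambda^2-o(1))\|\tau\|-\lambda\|\varphi\|\big).
\end{align*}
Since $\lambda\ge2$, this yields $\|\Real L^\pm_{m+1}\zeta\|^2\le\frac1{10}\|\nabla\Real\zeta\|^2+C_\lambda n^{-2}\|\varphi\|^2$. In $\psi_{i,k}$ the terms with $\tau$ cancel, and $\sum_i\psi_{i,k}^2=\Theta_k^2\|\varphi\|^2$ with
\[
 \Theta_k=2\cot h\,\sin\lambda h\,\cos\lambda kh-\sum_\pm\cot((k\pm1)h)\sin(\lambda(k\pm1)h).
\]
Uniformly for $s=kh\in[\pi/4,\pi/3]$ we have $\Theta_k=2(\lambda\cos\lambda s-\cot s\sin\lambda s)+o(1)$. The limit does not vanish identically, because $\sin\lambda s/\sin s$ is not constant. Hence $\Psi(\zeta)\ge c_\lambda n^{-1}\|\varphi\|^2$, and the assertion follows.
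\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:global}}

Let $N\le n^2$ be the number of cells which are not ordinary. For $l<n/2$ each variable $x^\pm_{i,l}$ occurs as $x$ or $y$ in exactly one cell, and by \eqref{V}
\[
 G_l(x^+_{i,l})+G_l(x^-_{i,l})\le\tfrac{19}{20}\,\omega_lV_{i,l}.
\]
Inserting Proposition~\ref{prop:cell} into \eqref{decomp} we obtain
\begin{equation}\label{refined}
 W(P)-W(R_n)\ge c\,\cS(P)+\frac{\kappa_2}{20}\sum_iV_{i,2}-CNn^{-4}.
\end{equation}
Since $V_{i,2}\ge0$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:value}}

In Steps 1--4 we show that a convex planar $n$-gon $P$ with $W(P)\le W(R_n)$ is regular. We orient $P$ counterclockwise.

\emph{Step 1: $P$ is close to $R_n$.} By \eqref{refined},
\[
 \cS(P)+\sum_iV_{i,2}\le CNn^{-4}\le Cn^{-2}.
\]
In view of \eqref{V} all $x^\pm_{i,2}$ are positive, so the last assertion of Lemma~\ref{lem:decomp} applies. Since
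\begin{equation}\label{ratio}
 \nabla\log\ell_i=\delta x^-_{i+1,2}-\delta x^+_{i,2},
\end{equation}
we get $\|\nabla\log\ell\|^2\le CNn^{-4}$. Lemma~\ref{lem:turn} gives the same bound for $\|\theta-2h\|^2$. Apply a similarity so that $v_0=v_0^\circ$ and $v_1=v_1^\circ$. By the Cauchy--Schwarz inequality, $\sigma=\max_i|e_i/e_i^\circ-1|$ satisfies
\[
 \sigma^2\le CNn^{-3}\le C/n .
\]
Lemma~\ref{lem:lin} now shows that $\xi>0$ in every cell and that $|\delta x^\pm_{i,k+1}|\le C\sigma/k$ for $k\le m$. On the other hand,
\[
 \frac{s_{k+1}}{s_k}-1=\frac{2\cos((k+\frac12)h)\sin(h/2)}{\sin kh}
\]
implies $x_{k+1}\ge c(m-k)/(kn)$. Thus every cell with $k<m-C\sigma n$ is ordinary, and $N\le C(\sigma n^2+n)$. It follows that $\sigma^2\le C(\sigma/n+n^{-2})$, that is,
\begin{equation}\label{close}
 e_i=e_i^\circ(1+O(1/n)),\qquad v_i=v_i^\circ+O(1/n).
\end{equation}

\emph{Step 2: M\"obius normalization.} For small $t\in\C$, the Fourier coefficient of the sequence $v_i/(1+tv_i)$ at frequency $2$ is holomorphic in $t$ and equals $-t+O(1/n+|t|^2)$. By Rouch\'e's theorem it vanishes for some $t$ with $|t|\le C/n$. Let $P'$ be the polygon with these vertices, translated, rotated and scaled so that the coefficients at the frequencies $0$ and $1$ are $0$ and $1$, respectively. Write its edge vectors as $(1+\zeta_i)e_i^\circ$ and put $u=\log|1+\zeta|$. Then $\zeta$ has no frequencies $0,\pm1$, and
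\begin{equation}\label{sup}
 \|\zeta\|_\infty\le\min\{C/n,\sqrt n\,\|\nabla\zeta\|\}.
\end{equation}
The cross ratios of $P$ and $P'$ agree, and hence so do $X$, $\Lambda$, $\xi$ and
\[
 \Sigma=\sump(\Lambda-\xi)\ge\cS(P').
\]
The quantity $z$ changes according to
\begin{equation}\label{gauge}
 z(P)=z(P')+g_i-g_j,\qquad g_i=\log\Big|\frac{1+tv_i}{1+tv_{i+1}}\Big| .
\end{equation}
The sequence $g_i^\circ=-\Real(te_i^\circ)$ has frequencies $\pm1$, and by \eqref{close}
\begin{equation}\label{g}
 \|g-g^\circ\|\le C|t|n^{-3/2},\qquad c|t|n^{-1/2}\le\|g^\circ\|\le C|t|n^{-1/2}.
\end{equation}

The turning angles of $P'$ are $2h+\nabla\arg(1+\zeta)$. Lemma~\ref{lem:turn} therefore gives the first of the estimates
\begin{equation}\label{control}
 \|\nabla\zeta\|^2\le C(\|\nabla u\|^2+\Sigma),\qquad\Psi(\zeta)\le C\Sigma+Cn^{-1}\|\nabla\zeta\|^2 .
\end{equation}
The second follows from Lemma~\ref{lem:lin}, \eqref{sup} and
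\[
 \Lambda-\xi=\log\frac{1+|\chi|}{|1+\chi|}\ge cX(\arg\chi)^2 .
\]

\emph{Step 3: a lower bound without error term.} For $k<n/2$ we have
\[
 E-E_k-(\alpha_k\,\delta\log X+E_k\,\delta z+B_k\,\delta\xi)=D[\xi z]+\kappa_k\,\delta\xi\,\delta z .
\]
For middle cells, $E\ge X$, $E_k=X_k$ and $B_k\,\delta\Lambda\le\gamma_k(X/X_k-1)$ give
\[
 E-E_k-(\alpha_k\,\delta\log X+B_k\,\delta\xi)\ge\alpha_kH(X/X_k)+B_k(\Lambda-\xi).
\]
By \eqref{close} and Lemma~\ref{lem:lin}, $\delta z$ and $\delta\log X$ are $O(1/n)$; in particular $\beta_k+\kappa_kz\ge c$. Hence \eqref{linear} and Lemma~\ref{lem:ordinary} imply
\begin{equation}\label{exact}
 W(P)-W(R_n)\ge c\,\Sigma+c\,Y+Q(P),
\end{equation}
where
\[
 Y=n^{-2}\sum_{k\in K}\sum_i\big(\delta z(P)+\delta\log(X/\Lambda)\big)^2,\qquad Q=\sum_{k=2}^m\sum_i\kappa_k\,\delta\xi\,\delta z .
\]
Fix $k\in K$. By \eqref{xy} and Lemma~\ref{lem:lin} we have $\|\delta z(P')\|\le C\|\nabla\zeta\|$ and $\delta\log(X/\Lambda)=O(n^{-2}\|\zeta\|_\infty)$. Moreover $\sum_i(g_i^\circ-g^\circ_{i+k})^2=4\sin^2(kh)\|g^\circ\|^2$. With \eqref{sup}--\eqref{g} this yields
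\begin{equation}\label{Y}
 Y\ge c|t|^2n^{-2}-Cn^{-1}\|\nabla\zeta\|^2 .
\end{equation}

\emph{Step 4: the form $Q$.} In this step $\delta x^\pm$ refers to $P'$. By \eqref{xy},
\[
 2\,\delta\xi\,\delta z=(\delta x)^2-(\delta x')^2+(\delta y)^2-(\delta y')^2 .
\]
Summation by parts, \eqref{ratio} and $\kappa_m\le1$ give
\begin{align*}
 Q(P')&=\frac12\sum_\pm\Big(\sum_{l=2}^m\omega_l\|\delta x^\pm_{\cdot,l}\|^2-\kappa_m\|\delta x^\pm_{\cdot,m+1}\|^2\Big)\\
 &\ge\frac{\kappa_2}4\|\nabla u\|^2-\frac12\sum_\pm\|\delta x^\pm_{\cdot,m+1}\|^2 .
\end{align*}
The sequences $\delta x^\pm_{\cdot,m+1}-\Real L^\pm_{m+1}\zeta$ and $\nabla u-\nabla\Real\zeta$ have norm $O(n^{-1}\|\nabla\zeta\|)$. Since $\kappa_2/4>0.11$, Lemma~\ref{lem:fourier} shows that
\begin{equation}\label{Qprime}
 Q(P')\ge\tfrac1{100}\|\nabla u\|^2-\epsilon\Psi(\zeta)-(\epsilon+C/n)\|\nabla\zeta\|^2 .
\end{equation}

Next, by \eqref{gauge} and another summation by parts, $Q(P)-Q(P')=\sum_ig_iI_i$ with
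\[
 I_i=\sum_\pm\pm\Big(\sum_{l=2}^m\omega_l\,\delta x^\pm_{i,l}-\kappa_m\,\delta x^\pm_{i,m+1}\Big).
\]
The moduli of the coefficients add up to at most $4$. By Lemma~\ref{lem:lin}, $\|I\|\le C\|\nabla\zeta\|$, and $I$ differs from the real part of a convolution of $\zeta$ by a sequence of norm $O(n^{-1}\|\nabla\zeta\|)$. This real part has no frequencies $\pm1$, so it is orthogonal to $g^\circ$. From \eqref{g} we conclude that
\begin{equation}\label{cross}
 |Q(P)-Q(P')|\le C|t|n^{-3/2}\|\nabla\zeta\| .
\end{equation}

We insert \eqref{Y}--\eqref{cross} into \eqref{exact}, use \eqref{control}, and fix $\epsilon$ small. For large $n$ the result is
\[
 0\ge W(P)-W(R_n)\ge c\big(\|\nabla\zeta\|^2+|t|^2n^{-2}\big)-C|t|n^{-3/2}\|\nabla\zeta\| .
\]
The last product is at most $Cn^{-1/2}(\|\nabla\zeta\|^2+|t|^2n^{-2})$. Hence $t=0$ and $\zeta=0$, and $P$ is regular.

\emph{Step 5: arbitrary polygons.} Let $P$ be an $n$-gon in $\R^d$ with $W(P)\le W(R_n)$, and let $\widetilde P$ be given by Lemma~\ref{lem:stretch}. Its vertices are distinct, and $E(\widetilde P)\le E(P)$ in every cell. By Steps 1--4, $\widetilde P$ is regular, and consequently $E(\widetilde P)=E(P)$ in every cell. Since $r_-$ is the smallest of the four distances in $\widetilde P$, this forces $r_-(P)=r_-(\widetilde P)$. Taking $k=2,3,4$ we see that any four consecutive vertices of $P$ are congruent to four consecutive vertices of $\widetilde P$. They are thus coplanar, and the first three determine the fourth. Hence $P$ is congruent to $\widetilde P$. Together with $U\ge W$ and $U(R_n)=W(R_n)$ this proves Theorem~\ref{thm:main}.

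The corollary follows by evaluating $U(R_n)=\sum'E_k$ with the help of the identity $\sum_{k=1}^{n-1}\sin^{-2}kh=(n^2-1)/3$. \qed

\appendix

\section{The multipliers for the straight line}

Here we treat the limiting case $s_k=k$. Let $S_k=\sum_{j\le k}j^{-2}$ and $Z_k=\sum_{j>k}j^{-3}$, and define
\[
 A^\infty_k=\frac23\Big(1-\frac{S_k}k+(k^2-1)Z_k\Big),\qquad k\ge1 .
\]
For $k\ge2$ put $\gamma^\infty_k=A^\infty_k/(k^2-1)$, $B_k^\infty=k^2\gamma_k^\infty$, $\kappa_k^\infty=\gamma_k^\infty/\xi_k^\infty$ and $\omega_k^\infty=\kappa_k^\infty-\kappa_{k-1}^\infty$, where $\kappa_1^\infty=0$. From $\sum_{j\ge1}j^{-3}=1.2020569\ldots$ one obtains the following rounded values.
\[
\begin{array}{c|ccccc}
 k&\gamma_k^\infty&\xi_k^\infty&\kappa_k^\infty&a_k^\infty&b_k^\infty\\\hline
 2&0.13470&0.28768&0.46824&0.14729&0.29801\\
 3&0.07220&0.11778&0.61303&0.05947&0.11952\\
 4&0.04489&0.06454&0.69555&0.03244&0.06506
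\end{array}
\]

\begin{lem}\label{lem:line}
Omitting the superscript $\infty$, we have $A_1=0$ and, for $k\ge2$,
\begin{enumerate}
\item[(i)] $2(1+X_k)A_k-A_{k-1}-A_{k+1}=2k^{-2}$;
\item[(ii)] $\frac14\le A_k\le1-\frac1k$, $\;1-A_k\le C/k$ and $|A_k-A_{k-1}|\le Ck^{-2}$;
\item[(iii)] $\kappa_k\le B_k\le\frac k{k+1}$, $\;\omega_k\ge1.4\,\gamma_k$ and $B_k-\kappa_kz_k\ge c$.
\end{enumerate}
\end{lem}

\begin{proof}
The definition gives $(k-1)k(k+1)(k+2)(\gamma_k-\gamma_{k+1})=2(k-S_k)$. Subtracting the same identity with $k-1$ in place of $k$, read as $0=0$ if $k=2$, and dividing by $k^2-1$ yields (i). Next, $A_k\ge\frac23(1-S_k/k)\ge\frac14$ and
\[
 A_k-A_{k-1}=\frac23\Big(\frac{S_{k-1}}{k(k-1)}-\frac1{k^3}+(2k-1)Z_k-\frac{k-2}{k^2}\Big).
\]
The last two bounds in (ii) follow from $Z_k=\frac12k^{-2}+O(k^{-3})$. The sequence $1/k$ solves the homogeneous form of (i), while $1-A_k$ is a supersolution with the same values at $1$ and at $\infty$. Hence $1-A_k\ge1/k$. This completes (ii) and gives $\kappa_k\le B_k\le k/(k+1)$.

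For $k\le4$ the bound on $\omega_k$ is read off from the table, so let $k\ge5$. We have $kS_{k-1}/(k-1)\ge S_{k-1}+1/(k-1)\ge\pi^2/6$. Summing the telescoping bound $j^{-3}\ge4j/(4j^4+1)$ gives $Z_k\ge1/(2k^2+2k+1)$. Therefore
\[
 k^2(A_k-A_{k-1})\ge\frac23\Big(\frac{\pi^2}6+\frac{k^3+k^2-1}{k(2k^2+2k+1)}\Big)\ge\frac23\Big(\frac{\pi^2}6+0.48\Big)>1.41 .
\]
Now $\kappa_k=A_kX_k/\log(1+X_k)$, and the function $X/\log(1+X)$ is at least $1$ and has derivative in $[0,\frac12]$. Using $A_{k-1}\le(k-2)/(k-1)$ we obtain
\[
 k^2\omega_k\ge1.41-\frac{k^2}2A_{k-1}(X_{k-1}-X_k)\ge1.41-\frac{k(2k-1)}{2(k-1)^2(k+1)}\ge\frac{1.41\,k}{k+1},
\]
which is at least $1.41\,k^2\gamma_k$. Finally, $B_k-\kappa_kz_k=\kappa_k(k^2\xi_k-z_k)$. The bracket equals $4\log\frac43-\log3>0.05$ for $k=2$ and is at least $1-\log2$ for $k\ge3$.
\end{proof}

We return to finite $n$ and prove the inequality which was used in \eqref{near}.

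\begin{lem}\label{lem:num}
There are $c_1,c>0$ such that for $2\le k\le c_1n$ and $\rho>0$,
\[
 \tfrac{19}{20}J_k(\rho)+G_k(\rho\xi_k/2)\ge\gamma_k\big(a_k+b_k(\rho-1)\big)+ck^{-4}(1+\rho).
\]
\end{lem}

\begin{proof}
By monotonicity it suffices to consider $\rho\ge1$. Suppose that
\[
 0\le\sigma\le\alpha_k/E_k,\qquad0\le\Gamma\le\omega_k/(2\gamma_k),\qquad0<t<1,\qquad r>0 .
\]
We use the tangent bounds $H(\rho)\ge t\rho+\log(1-t)$ and $s_+^2\ge2rs-r^2$, together with $2x_k-\xi_k=z_k$. By \eqref{J} they show that the left-hand side is at least $\frac{19}{20}\gamma_k(a^*+b^*(\rho-1))$, where
\[
 a^*=\sigma\big(t+\log(1-t)\big)+\Gamma r(z_k-r),\qquad b^*=\sigma t-\Gamma r\xi_k .
\]
So it is enough to achieve
\begin{equation}\label{goal}
 \tfrac{19}{20}a^*\ge a_k+ck^{-2},\qquad\tfrac{19}{20}b^*\ge b_k+ck^{-2}.
\end{equation}
For $n=\infty$ we choose the parameters as follows.
\[
\begin{array}{c|cccc|cc|cc}
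 k&\sigma&\Gamma&t&r&a^*\ge&b^*\ge&a_k\le&b_k\le\\\hline
 2&0.865&1.738&0.6&1/3&0.169&0.352&0.148&0.299\\
 3&0.711&1&0.3&1/3&0.079&0.174&0.060&0.120\\
 \ge4&2.2/k&0.7&0.6/k&1/k&0.58/k^2&1.13/k^2&0.52/k^2&1.05/k^2
\end{array}
\]
The first two rows follow from the values listed above. In the last row, $\sigma$ and $\Gamma$ are admissible by Lemma~\ref{lem:line}(iii), which gives $\alpha_k/E_k\ge(3k-1)/(k(k+1))$. The four bounds in that row follow from
\begin{gather*}
 z_k\ge\frac2k,\qquad k^2\xi_k\le1.033,\qquad t+\log(1-t)\ge-\frac{t^2}{2(1-t)},\\
 a_k\le\frac{\xi_k}2+\frac{\xi_k^2}{24},\qquad b_k\le\xi_k+\frac{\xi_k^2}8 .
\end{gather*}
Thus \eqref{goal} holds for $n=\infty$.

Now let $k\le c_1n$ with $c_1$ small. Since $\kappa_k^\infty\le k/(k+1)$, we have $\kappa_k=\kappa_k^\infty+Mkn^{-2}$, and hence $\omega_k\ge\omega_k^\infty$. By Lemma~\ref{lem:mult}, each of $\gamma_k$, $\xi_k$, $z_k$, $a_k$, $b_k$ and $\alpha_k/E_k=1-B_ks_{k-1}^2/s_k^2$ differs from its value at $n=\infty$ by a factor $1+O(k^2/n^2)$. The parameters $\sigma$ and $\Gamma$ therefore remain admissible after multiplication by $1-Cc_1^2$. All terms in \eqref{goal} then change by $O(c_1^2k^{-2})$, so \eqref{goal} persists if $c_1$ is small.
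\end{proof}

\begin{thebibliography}{99}

\bibitem{ACFGH03} A.~Abrams, J.~Cantarella, J.\,H.\,G.~Fu, M.~Ghomi, and R.~Howard, \textit{Circles minimize most knot energies}, Topology 42 (2003), 381--394.

\bibitem{BIN22} S.~Blatt, A.~Ishizeki, and T.~Nagasawa, \textit{A M\"obius invariant discretization of O'Hara's M\"obius energy}, J.\ Knot Theory Ramifications 31 (2022).

\bibitem{FHW94} M.\,H.~Freedman, Z.-X.~He, and Z.~Wang, \textit{M\"obius energy of knots and unknots}, Ann.\ of Math.\ 139 (1994), 1--50.

\bibitem{KK93} D.~Kim and R.~Kusner, \textit{Torus knots extremizing the M\"obius energy}, Experiment.\ Math.\ 2 (1993), 1--9.

\bibitem{L66} G.~L\"uk\H{o}, \textit{On the mean length of the chords of a closed curve}, Israel J.\ Math.\ 4 (1966), 23--32.

\bibitem{O91} J.~O'Hara, \textit{Energy of a knot}, Topology 30 (1991), 241--247.

\bibitem{RS06} E.\,J.~Rawdon and J.\,K.~Simon, \textit{Polygonal approximation and energy of smooth knots}, J.\ Knot Theory Ramifications 15 (2006), 429--451.

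\bibitem{RW10} E.\,J.~Rawdon and J.~Worthington, \textit{Error analysis of the minimum distance energy of a polygonal knot and the M\"obius energy of an approximating curve}, J.\ Knot Theory Ramifications 19 (2010), 975--1000.

\bibitem{R68} Yu.\,G.~Reshetnyak, \textit{Inextensible mappings in a space of curvature no greater than $K$}, Siberian Math.\ J.\ 9 (1968), 683--689.

\bibitem{Sa73} G.\,T.~Sallee, \textit{Stretching chords of space curves}, Geom.\ Dedicata 2 (1973), 311--315.

\bibitem{S14} S.~Scholtes, \textit{Discrete M\"obius energy}, J.\ Knot Theory Ramifications 23 (2014), 1450045; arXiv:1311.3056.

\bibitem{S18} S.~Scholtes, \textit{Discrete knot energies}, in: New Directions in Geometric and Applied Knot Theory, De Gruyter, Berlin, 2018.

\bibitem{S94} J.\,K.~Simon, \textit{Energy functions for polygonal knots}, J.\ Knot Theory Ramifications 3 (1994), 299--320.

\bibitem{Sp08} R.~Speller, \textit{Convexity and minimum distance energy}, undergraduate thesis, Smith College, 2008.

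\bibitem{T06} J.~Tam, \textit{The minimum distance energy for polygonal unknots}, research report, 2006.

\end{thebibliography}

\end{document}
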